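\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Optimal Deterministic Small-World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small-world networks combine strong clustering with short distances, and
many deterministic examples are known. We ask how short the distances can
be. We prove that a network with $n$ nodes, each having at most $k$
neighbors and clustering at least $C$, has diameter and mean distance at
least $\log_\lambda n-O(1)$, for an explicit number
$\lambda=\lambda(k,C)$. For every $k\ge3$ and every
$C=s(s-1)/(k(k-1))$ with $s=1,\dots,k-1$, we construct deterministically
networks of diameter $\log_\lambda n+O(\log\log n)$, so that $\lambda$ is
exact. If only the average clustering is prescribed, the trade-off
disappears. The constant degree model of Comellas and Sampels can then be
replaced by one with a higher clustering and, asymptotically, half the
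diameter.
\end{abstract}

\end{frontmatter}

Milgram's experiment \cite{Mil67} suggested that chains of acquaintances
are short even in a very large population. Watts and Strogatz \cite{WS98}
explained how this can coexist with a high clustering, that is, with many
links among the neighbors of a node. Yet the two properties compete when
degrees are limited, because a link which closes a triangle is not
available for reaching new nodes.

Without clustering, the limits are well understood. A network with degrees
at most $k$ and diameter $D$ has at most $1+k\sum_{i<D}(k-1)^i$ nodes. This
is the Moore bound \cite{MS13}. Random regular networks have diameter
$\log_{k-1}n+O(\log\log n)$ \cite{BV82}, so its growth rate $k-1$ is exact.
Very recently the bound was also shown to be asymptotically attained for
fixed $D$ and large $k$ \cite{CK26}.

Deterministic small-world networks were introduced in \cite{COP00,CS02},
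and many other models followed, for instance \cite{BGG08}. Comellas and
Sampels \cite{CS02} replace each node of a $k$-regular backbone by a
complete network on $k$ nodes. This gives clustering
$(k-2)/k$\footnote{The text of \cite{CS02} has $(n-2)/n$, a misprint, as
its Fig.~1 shows.} and, with the best backbones, a diameter close to
$2\log_{k-1}n$. They do not consider whether this can be improved. Among
later extremal results, Barmpoutis and Murray \cite{BM10} optimize distance
and clustering for given numbers of nodes and links, with no limit on the
degrees. Gentner et al.\ \cite{GHJR18} find the largest average clustering
of a connected regular network, and Hak et al.\ \cite{HKLY26} study which
numbers of triangles per node are possible, in both cases with no
condition on distances. Dankelmann and Vetr\'{\i}k \cite{DV14} strengthen
the Moore bound when no node has three mutually nonadjacent neighbors. We
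know of no earlier determination of the optimal growth rate in terms of
the clustering coefficient.

Here we give one. Let $n(k,C,D)$ be the largest number of nodes of a
network of diameter at most $D$ in which every node has degree at most $k$
and clustering at least $C$. For $k\ge3$, an integer $1\le s\le k-1$ and
$C=s(s-1)/(k(k-1))$, we prove that for large $D$
\begin{equation}\label{main}
c_k\,\frac{\lambda^D}{D^{17}}\;\le\; n(k,C,D)\;\le\;
1+k\sum_{i=0}^{D-1}\lambda^i ,
\end{equation}
where $c_k>0$ and $\lambda$ is the positive root of
\[
\lambda^2=(k-s-1)\lambda+s(k-s).
\]
The lower bound comes from a deterministic polynomial time construction.
The upper bound, which is the main point, assumes nothing about the way in
which the triangles are arranged. It extends to all $C$ and reduces to the
Moore bound for $C=0$. We then show that a condition on the average
clustering alone behaves quite differently.

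\section{Optimal models for small-world networks}

Networks are finite simple graphs, and $|G|$ is the number of nodes of
$G$. A node of degree $d$ has \emph{clustering at least $C$} if at least
$Cd(d-1)/2$ links join pairs of its neighbors. The degree bound $k\ge3$ is
fixed, and implied constants may depend on it. For $\sigma,\beta\ge0$ put
\begin{equation}\label{Lambda}
\Lambda(\sigma,\beta)=\frac{\beta-1+\sqrt{(\beta-1)^2+4\sigma\beta}}{2}.
\end{equation}
This is the largest eigenvalue of the matrix
\begin{equation}\label{two}
\begin{pmatrix}0&\sqrt{\sigma\beta}\\ \sqrt{\sigma\beta}&\beta-1\end{pmatrix}.
\end{equation}
Adding the identity makes the matrix nonnegative, so $\Lambda$ is
nondecreasing in both variables. In (\ref{main}) we have
$\lambda=\Lambda(s,k-s)\ge\sqrt{k-1}>1$.

\subsection*{Constant degree networks with prescribed clustering}

The construction has three steps. We take a small backbone without short
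cycles, replace its nodes by cliques, and interconnect many copies of the
result. The second step extends that of \cite{CS02} by allowing several
external links at each node, as in the random models of \cite{Gle09}. The
third is a voltage lift, a standard tool in the degree--diameter problem
\cite{MS13}.

For the backbone we use a reduction due to Erd\H{o}s and Sachs
\cite{ES63}. The girth of a network is the length of its shortest cycle.

\begin{lem}\label{backbone}
For fixed $\Delta\ge3$ and any $g\ge4$, a $\Delta$-regular network with
girth at least $g$, diameter at most $g+1$ and $2^{O(g)}$ nodes can be
constructed deterministically in time $2^{O(g)}$.
\end{lem}

\begin{pf}
For every prime $q$ and odd $m\ge3$, Lazebnik and Ustimenko \cite{LU95}
define by explicit equations a $q$-regular bipartite network with $2q^m$
nodes and girth at least $m+5$. Fix $q\ge\Delta$, take $m\in\{g,g+1\}$ and
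remove $q-\Delta$ perfect matchings.

While there are nodes $u,v$ at distance at least $g+2$, possibly infinite,
delete them and join their neighborhoods $N(u)$ and $N(v)$ by a perfect
matching. This preserves the degrees. A cycle with exactly one new link
contains an old path from $N(u)$ to $N(v)$, of length at least $g$. A cycle
with two or more new links contains an old path which avoids $u,v$ and
joins two distinct nodes of $N(u)\cup N(v)$, and such a path has length at
least $g-2$. So the girth remains at least $g$, and the process ends with
diameter at most $g+1$. \qed
\end{pf}

The copies will be interconnected by a linear map. The next lemma is a
deterministic form of a covering argument of Alon et al.\ \cite{ADMPT99}.

\begin{lem}\label{hash}
Given a set $P\subseteq\mathbb F_2^m$ of $N\ge4$ vectors, one can find, in
time polynomial in $N$ and $m$, a linear map
$\varphi:\mathbb F_2^m\to\mathbb F_2^t$ with $\varphi(P)=\mathbb F_2^t$
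and $2^t\ge N/(4\log_2N)$.
\end{lem}

\begin{pf}
For any list of nonzero vectors we can find a linear form equal to $1$ on
at least half of them. Indeed, choose its coefficients in order, the $i$th
so as to give the value $1$ to at least half of the vectors whose last
nonzero coordinate is the $i$th. Apply this $R=\lfloor\log_2N\rfloor$
times, always to the differences of the pairs in $P$ which are not yet
separated. We obtain a map to $\mathbb F_2^R$ under which at most
$N+N^2/2^R$ ordered pairs have equal images. By the Cauchy--Schwarz
inequality the image of $P$ has at least $N^2/(N+N^2/2^R)\ge2^R/2$
elements.

Suppose that the current image misses a nonempty set
$U\subset\mathbb F_2^t$ of density $\alpha$. The mean of $|U\cap(U+v)|$
over $v\ne0$ is $|U|(|U|-1)/(2^t-1)\le\alpha^22^t$. Take a minimizing $v$
and pass to the quotient by $\{0,v\}$. There the missed density is at most
$\alpha^2$. After at most $\lceil\log_2R\rceil$ such steps it is at most
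$2^{-R}$ in a space of dimension less than $R$, and hence zero. The final
space has at least $2^R/(2R)\ge N/(4\log_2N)$ elements. \qed
\end{pf}

If $E$ is a set of links, the \emph{parity vector} of a walk is the
element of $\mathbb F_2^E$ which counts modulo 2 its passages through each
link of $E$.

\begin{lem}\label{lift}
Let $Y$ have diameter at most $\rho$, and let $E$ be a set of links lying
in no triangle. Suppose that we are given $N\ge4$ walks of length $L$ from
a node $o$ to a node $o'$, with distinct parity vectors. Then we can
construct in polynomial time a network $G$ of diameter at most $L+2\rho$,
with the same joint distribution of degree and clustering as $Y$, and with
$|G|\ge|Y|N/(4\log_2N)$.
\end{lem}

\begin{pf}
Apply Lemma~\ref{hash} to the parity vectors. For $e\in E$ let $\psi(e)$
be the image under $\varphi$ of the unit vector of $e$, and let
$\psi(e)=0$ for the other links. The nodes of $G$ are the pairs $(u,x)$
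with $u$ in $Y$ and $x\in\mathbb F_2^t$. For each link $uv$ and each $x$,
join $(u,x)$ to $(v,x+\psi(uv))$. The neighbors of $(u,x)$ correspond
bijectively to those of $u$. The same holds for the triangles through
these nodes, since $\psi$ vanishes on the links of every triangle.

To go from $(u,x)$ to $(v,y)$, follow a shortest path of $Y$ from $u$ to
$o$, then one of the given walks, and then a shortest path from $o'$ to
$v$. The middle part can be chosen to add any vector to the second
coordinate, so we can arrive at $(v,y)$. \qed
\end{pf}

\begin{thm}\label{construct}
Let $1\le s\le k-1$ be an integer and $\lambda=\Lambda(s,k-s)$. For every
large $D$ there is a $k$-regular network of diameter at most $D$, with
$n\ge c_k\lambda^D/D^{17}$ nodes, in which every node has clustering
exactly $s(s-1)/(k(k-1))$. It can be constructed deterministically in time
polynomial in $n$.
\end{thm}

\begin{pf}
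Put $b=k-s$, $h=\lceil2\log_\lambda D\rceil+h_0$ and $L=D-8h-10$, where
$h_0$ is a constant chosen below. Let $X$ be given by
Lemma~\ref{backbone} with $\Delta=(s+1)b\ge3$ and $g=2h+1$. Replace each
node of $X$ by a clique of $s+1$ nodes, and attach $b$ of its links to
each member of the clique. The links of $X$ are now called
\emph{external}. The resulting network $Y$ is $k$-regular, has $D^{O(1)}$
nodes and has diameter at most $2(g+1)+1=4h+5$. All its triangles lie in
the cliques, so each node lies in exactly $s(s-1)/2$ of them.

Call a walk in $Y$ \emph{reduced} if it never uses two clique links in
succession, nor the same external link twice in succession. Its external
links form a non-backtracking walk in $X$, which we call its projection. A
reduced walk is determined by its projection and its two ends. Since $X$
has girth greater than $2h$, at most one reduced walk of length $h$ leads
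from a given node to another.

Let $a_i$ and $e_i$ be the numbers of ways to continue a reduced walk for
$i$ steps after a clique link and after an external link, respectively.
Then $a_0=e_0=1$ and
\[
a_{i+1}=be_i,\qquad e_{i+1}=sa_i+(b-1)e_i .
\]
This nonnegative recurrence has the positive eigenvector $(b,\lambda)$,
with eigenvalue $\lambda$. Hence $a_i$, $e_i$ and the number of reduced
walks of length $i$ from a node are all $\Theta(\lambda^i)$.

Fix a node $o$. Call a reduced walk of length $L$ from $o$ \emph{good} if
its projection repeats no node. A walk which is not good is, at some time
$j$, in a clique that it visited at least $g>h$ steps earlier. For given
$j$ there are $O(\lambda^{j-h})$ choices for the first $j-h$ steps, and
then at most $kL$ choices for the node at time $j$. These determine the
$h$ steps in between. There are $O(\lambda^{L-j})$ choices for the
remaining steps. Summing over $j$, the number of walks which are not good
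is $O(L^2\lambda^{L-h})=O(\lambda^{L-h_0})$. Choose $h_0$ so that at least
half of the walks are good.

List the good walks and keep those with the most frequent final node $o'$.
Their number satisfies $N=\Omega(\lambda^L/|Y|)$ and $N\le k^L$. A path in
$X$ with a given first node is determined by its set of links, so these
walks have distinct parity vectors on the external links.
Lemma~\ref{lift} gives a network of diameter at most $L+2(4h+5)=D$ with
\[
n=\Omega(\lambda^L/L)=\Omega(\lambda^D/D^{17})
\]
nodes. All steps take time polynomial in $\lambda^D$, and hence in $n$.
\qed
\end{pf}

\subsection*{A Moore bound for clustered networks}

We now show that no other arrangement of the triangles gives faster
growth.

\begin{thm}\label{moore}
Let $0\le C\le1$, define the real number $\sigma\in[1,k]$ by
$\sigma(\sigma-1)=Ck(k-1)$, and put $\lambda=\Lambda(\sigma,k-\sigma)$.
Let $G$ have $n$ nodes, all of degree at most $k$ and clustering at least
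$C$. Then, for each $i\ge1$, at most $nk\lambda^{i-1}$ ordered pairs of
nodes are at distance $i$. In particular, if $G$ has diameter $D$, then
\[
n\le1+k(1+\lambda+\dots+\lambda^{D-1}).
\]
\end{thm}

If $\lambda>1$, it follows that only a fraction $O(\lambda^{-j})$ of the
pairs are within distance $\log_\lambda n-j$. Summing over $j$ shows that
the mean distance, like the diameter, is at least $\log_\lambda n-O(1)$
for fixed $k$ and $C$.

The proof rests on an inequality for a single neighborhood. For the next
two lemmas let $\Gamma$ be any network with $d$ nodes and at least
$\sigma(\sigma-1)/2$ links, where $\sigma$ is any real number in $[1,d]$.
Let $c(u,v)$ be the number of common neighbors of $u$ and $v$ in $\Gamma$,
and define the symmetric matrix
\[
H_\Gamma(u,v)=
\begin{cases}
1/(1+c(u,v))&\text{if $u,v$ are distinct and nonadjacent},\\
0&\text{otherwise}.
\end{cases}
\]
Put $B(u,u)=0$ and $B(u,v)=1-H_\Gamma(u,v)$ for $u\ne v$. Thus $B$ equals
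$1$ on links and $c/(c+1)$ on distinct nonadjacent pairs. We write
$B(S,T)$ for the sum of $B(u,v)$ over $u\in S$ and $v\in T$. We write
$e(S)$ for the number of links inside $S$, and $e(S,T)$ for the number of
links between disjoint sets $S$ and $T$.

\begin{lem}\label{count}
Let $S\subseteq T$ be sets of nodes of $\Gamma$ with $|S|=d-z$,
$|T|=d-y$ and $z<\sigma$. Then $B(S,T)\ge(\sigma-z)(\sigma-y-1)$.
\end{lem}

\begin{pf}
Let $P=T\setminus S$ and let $Q$ be the complement of $T$. Put
$r=\sigma-z>0$ and $q=\sigma-y=r+|P|$. The number of adjacent ordered
pairs in $S\times T$ is $M=2e(S)+e(S,P)$. We may assume that
$\delta=r(q-1)-M$ is positive, so that $q>1$. We must show that the
nonadjacent pairs contribute at least $\delta$ to $B(S,T)$.

For $w\in P\cup Q$ let $A_w$ consist of the nodes of $T$ which are equal
or adjacent to $w$, and put $\varepsilon_w=|A_w|-q$. We have
$2e(Q)\le y(y-1)$ and $\sigma(\sigma-1)=y(y-1)+2yq+q(q-1)$. The hypothesis
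on the number of links therefore gives
\begin{equation}\label{links}
2\sum_{w\in Q}\varepsilon_w+2e(T)\ge q(q-1).
\end{equation}
Adding the degrees inside $T$ gives
$2e(T)=M+\sum_{w\in P}(q-1+\varepsilon_w)$. Hence
\begin{equation}\label{excess}
2\sum_{w\in Q}\varepsilon_w+\sum_{w\in P}\varepsilon_w\ge\delta .
\end{equation}
Let $W$ be the set of $w\in P\cup Q$ with $\varepsilon_w>0$. We claim that
\begin{equation}\label{gain}
\sum_{w\in W}\varepsilon_w\,(r+|A_w|-1)\ge\delta .
\end{equation}
For $w\in W$ the integer $|A_w|$ exceeds $q$, so it is at least 2. If
$r\ge1$ or $q\ge2$, each factor $r+|A_w|-1$ is at least 2, and
(\ref{gain}) follows from (\ref{excess}). Otherwise $r<1<q<2$, so $|P|=1$
and $q=r+1$. Then $\delta=r^2-M>0$ forces $M=0$, and so $e(T)=0$. Now
(\ref{links}) gives
$\sum_{w\in W}\varepsilon_w\ge r(r+1)/2\ge r^2=\delta$, and (\ref{gain})
holds again.

Let $w\in W$. Since $|A_w\cap S|\ge|A_w|-|P|=r+\varepsilon_w$, the number
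of ordered pairs of distinct nodes in $(A_w\cap S)\times A_w$ is at least
\[
(r+\varepsilon_w)(q+\varepsilon_w-1)
=r(q-1)+\varepsilon_w(r+|A_w|-1).
\]
At most $M$ of these pairs are adjacent. So at least
$\delta+\varepsilon_w(r+|A_w|-1)$ are nonadjacent, and each of those has
$w$ as a common neighbor.

Let $c_W(u,v)$ count the common neighbors of $u,v$ in $W$. Summing over
$w\in W$ and using (\ref{gain}), we find that the sum of $c_W$ over the
distinct nonadjacent pairs in $S\times T$ is at least $(|W|+1)\delta$. For
each such pair
\[
B(u,v)=\frac{c(u,v)}{c(u,v)+1}\ge\frac{c_W(u,v)}{c_W(u,v)+1}
\ge\frac{c_W(u,v)}{|W|+1}.
\]
These pairs therefore contribute at least $\delta$. \qed
\end{pf}

\begin{lem}\label{norm}
The operator norm of $H_\Gamma$ is at most $\Lambda(\sigma,d-\sigma)$.
\end{lem}

\begin{pf}
As $H_\Gamma$ is symmetric and nonnegative, it suffices to bound
$x^{\top}H_\Gamma x$ for nonnegative vectors $x$. Number the nodes so that
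$0\le x_1\le\dots\le x_d$. Then $x$ is a nonnegative combination of the
indicator vectors of the nested sets $S_z=\{z+1,\dots,d\}$, $0\le z<d$.

Put $\theta_i=\min(1,\max(0,\sigma-i+1))$, so that
$\sum_{i>z}\theta_i=\max(0,\sigma-z)$. Let
$B_0=\theta\theta^{\top}-\operatorname{diag}(\theta)$. For $y\le z$, the
sum $B_0(S_z,S_y)$ equals $(\sigma-z)(\sigma-y-1)$ if $z<\sigma$, and is
zero otherwise. By Lemma~\ref{count} and symmetry,
$B(S_z,S_y)\ge B_0(S_z,S_y)$ for all $y$ and $z$. Expanding $x$ in the
indicator vectors gives $x^{\top}Bx\ge x^{\top}B_0x$.

Let $\beta=d-\sigma$, and define $U,V,\xi,\eta\ge0$ by
\begin{align*}
U&=\sum_i\theta_ix_i, & V&=\sum_i(1-\theta_i)x_i,\\
\xi^2&=\sum_i\theta_ix_i^2, & \eta^2&=\sum_i(1-\theta_i)x_i^2 .
\end{align*}
Then $\|x\|^2=\xi^2+\eta^2$, and the Cauchy--Schwarz inequality gives
$U\le\sqrt\sigma\,\xi$ and $V\le\sqrt\beta\,\eta$. Consequently
\begin{align*}
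x^{\top}H_\Gamma x&=(U+V)^2-\|x\|^2-x^{\top}Bx\\
&\le(U+V)^2-\xi^2-\eta^2-(U^2-\xi^2)\\
&\le2\sqrt{\sigma\beta}\,\xi\eta+(\beta-1)\eta^2 .
\end{align*}
The last expression is the quadratic form of the matrix (\ref{two}), so it
is at most $\Lambda(\sigma,\beta)\|x\|^2$. \qed
\end{pf}

\begin{pf*}{Proof of Theorem \ref{moore}.}
For a node $v$ of degree $d\ge1$, let $H_v$ be the matrix $H_\Gamma$ of
the network induced on its neighbors. Lemma~\ref{norm} applies with the
parameter $\sigma_d=(1+\sqrt{1+4Cd(d-1)})/2$. As a function of real
$d\ge1$, this parameter has derivative
\[
\frac{C(2d-1)}{\sqrt{1-C+C(2d-1)^2}}\in[0,1].
\]
So $\sigma_d$ and $d-\sigma_d$ are both nondecreasing, and
$\|H_v\|\le\Lambda(\sigma_d,d-\sigma_d)\le\lambda$.

Give the nodes of $G$ the ranks $1,\dots,n$ in a uniformly random order.
For a shortest path $v_0v_1\dots v_i$ and $0<j<i$, let $M_j$ be the set of
common neighbors of $v_{j-1}$ and $v_{j+1}$ in $G$. Call the path
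\emph{selected} if each inner node $v_j$ has the lowest rank in $M_j$.
Every ordered pair at distance $i$ is joined by a selected path, since a
shortest path with the least sum of ranks is selected.

The nodes of $M_j$ are at distance exactly $j$ from $v_0$. Thus the sets
$M_j$ of a given path are disjoint, their internal orders are independent,
and the path is selected with probability $\prod_j|M_j|^{-1}$. Moreover,
$v_{j-1}$ and $v_{j+1}$ are distinct and nonadjacent, and $M_j$ contains
$v_j$ as well as their common neighbors inside $N(v_j)$. Hence
$|M_j|^{-1}\le H_{v_j}(v_{j-1},v_{j+1})$. Taking expectations, the number
of ordered pairs at distance $i$ is at most
\begin{equation}\label{walks}
\sum_{v_0v_1\dots v_i}\ \prod_{j=1}^{i-1}H_{v_j}(v_{j-1},v_{j+1}),
\end{equation}
where we may sum over all walks of length $i$.

Consider vectors indexed by the ordered pairs $(v,u)$ of adjacent nodes.
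There are at most $nk$ such pairs. Let $\mathcal H$ be the block diagonal
matrix which acts as $H_v$ on the pairs with first entry $v$. Let
$\mathcal R$ be the permutation matrix which exchanges $(v,u)$ and
$(u,v)$, and let $\mathbf 1$ be the vector of ones. The sum (\ref{walks})
equals $\mathbf 1^{\top}(\mathcal H\mathcal R)^{i-1}\mathbf 1$. Since
$\|\mathcal H\|\le\lambda$ and $\|\mathcal R\|=1$, it is at most
$nk\lambda^{i-1}$. Summing over $1\le i\le D$ gives the bound on $n$. \qed
\end{pf*}

Counting walks from all starting links at once is familiar from the Moore
bound for irregular graphs \cite{AHL02}, and random rankings from the
Caro--Wei bound \cite{AS16}. The weights $1/(1+c)$ which the ranking
produces are essential. For example, let $k=7$ and $\sigma=6$, so that six
links may be missing from a neighborhood. If they are the six pairs among
four nodes, the unweighted matrix of nonadjacent pairs has norm $3$,
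whereas $\lambda=\sqrt6$. Theorems~\ref{construct} and \ref{moore}
together prove (\ref{main}).

\subsection*{Average clustering and variable degree distributions}

Theorem~\ref{moore} asks for clustering at every node. If a small fraction
of the nodes is exempt, these nodes can carry the long routes. The others
can then follow a prescribed pattern $F$, which need not be regular.

\begin{thm}\label{average}
Let $F$ be a connected network with degrees at most $k$, having a link
which lies in a cycle but in no triangle. For every $\epsilon>0$ there are
arbitrarily large networks with $n$ nodes, degrees at most $k$ and
diameter $\log_{k-1}n+O(\log\log n)$, whose joint distribution of degree
and clustering is within $\epsilon$ of that of $F$ in total variation.
They can be constructed deterministically in polynomial time, and they are
$k$-regular if $F$ is. The constants depend on $k$, $F$ and $\epsilon$.
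\end{thm}

\begin{pf}
Let $L$ be large, and let $X$ be given by Lemma~\ref{backbone} with
$\Delta=k$ and $g=2h+1$, where $h=\lceil2\log_{k-1}L\rceil+h_0$. Repeat
the count of good walks in the proof of Theorem~\ref{construct}, with
single nodes in place of cliques and $k-1$ in place of $\lambda$. It shows
that $\Omega((k-1)^L)$ paths of length $L$ start at a fixed node $o$. Each
uses exactly one link at $o$. Discard the paths through the least used of
these links, say $ow$. At least a fraction $(k-1)/k$ remain.

Apply Lemma~\ref{backbone} again, with $\Delta=k$ and
$g=2\lceil\log_2|X|\rceil+2$, to obtain a network $Z_0$. It has diameter
$O(\log L)$ and $L^{O(1)}$ nodes, and its girth implies $|Z_0|\ge|X|$. Let
$pq$ be the given link of $F$, and put $\ell=\lceil1/\epsilon\rceil$.
Replace each link $uv$ of $Z_0$ by a chain of $\ell$ copies of the
connected network $F-pq$, with connecting links
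$up_1,q_1p_2,\dots,q_\ell v$. The result $Z$ has diameter $O(\log L)$. A
shortest cycle of $Z_0$ has length $O(\log L)$, so some connecting link
$zz'$ lies in a cycle of $Z$ of length $O(\log L)$.

Form $Y$ from the disjoint union of $X$ and $Z$ by replacing $ow$ and
$zz'$ with $oz$ and $wz'$. The ends of each deleted link remain at
distance $O(\log L)$, so $Y$ has diameter $O(\log L)$. All triangles of
$Y$ lie inside the copies of $F-pq$. The nodes of these copies have the
same degree and clustering as in $F$. The other nodes have degree $k$.
There are at most $2|Z_0|$ of them, which is a fraction at most
$1/\ell\le\epsilon$ of $Y$.

The retained paths of $X$ are still present in $Y$. Apply
Lemma~\ref{lift} to those with the most frequent final node, taking for
$E$ the remaining links of $X$. We obtain $n=\Omega((k-1)^L/L)$ nodes and
diameter at most $L+O(\log L)$, with the same distribution as in $Y$. The
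Moore bound gives the matching lower estimate for the diameter. \qed
\end{pf}

For example, take two cliques of $k+1$ nodes, delete one link from each,
and join the four ends by two disjoint links between the cliques. In this
$k$-regular network $F$, each half has two nodes of clustering $1-2/k$ and
$k-1$ nodes of clustering $1-2/(k(k-1))$. The average is
\[
C^*=1-\frac{6}{k(k+1)} .
\]
Gentner et al.\ \cite[Theorem 1]{GHJR18} use rings of such blocks, and
prove that no connected $k$-regular network with at least $k+2$ nodes has
average clustering above $C^*$. Theorem~\ref{average} therefore gives
regular networks which come arbitrarily close to the largest possible
average clustering and have, asymptotically, the smallest possible
diameter.

\section{Discussion}

The cost of clustering can be read directly from (\ref{Lambda}). Take
networks with at most five neighbors per node. If every node must have
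clustering at least $0$, $0.1$, $0.3$ or $0.6$, the optimal growth rates
are exactly $4$, $1+\sqrt7$, $3$ and $2$. For $3{,}300{,}000$ nodes, the
Moore bound requires a diameter of at least 11. Theorem~\ref{moore} raises
this to 13 for clustering $0.3$, and to 20 for clustering $0.6$. On the
other hand, any average clustering below $0.8$ is compatible with the full
growth rate 4.

These results also tell us how good the constant degree model of
\cite{CS02} is. Its clustering $(k-2)/k$ corresponds to $s=k-1$, where
$\lambda=\sqrt{k-1}$. With an optimal backbone, the model is thus
asymptotically optimal among the networks with degrees at most $k$ which
have this clustering at every node. These include all node-symmetric
networks of degree $k$ with this average clustering. Among all $k$-regular
networks it is not optimal. Since $C^*>(k-2)/k$, Theorem~\ref{average}
increases its average clustering and reduces the leading term of its
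diameter from $2\log_{k-1}n$ to $\log_{k-1}n$.

When $C\le(k-2)/k$ and the number $\sigma$ in Theorem~\ref{moore} is not
an integer, we do not obtain the exact growth rate for fixed $k$. Taking
$s=\lceil\sigma\rceil$ shows that all limit points of $n(k,C,D)^{1/D}$, as
$D\to\infty$, lie between $\Lambda(s,k-s)$ and $\Lambda(\sigma,k-\sigma)$.
The two values agree asymptotically for large degree. Indeed, for any
fixed $0\le C<1$ we have $\sigma/k\to\sqrt C$ as $k\to\infty$, so both are
\[
(1+o(1))\,\frac k2\left(1-\sqrt C+\sqrt{(1-\sqrt C)(1+3\sqrt C)}\right).
\]

The constructions are asymptotic and are not meant to give record networks
of small size. We have not tried to optimize the exponent 17 in
(\ref{main}); for $s=1$ and $s=k-1$, random backbones \cite{BV82} lose a
smaller polynomial factor. We also leave open whether the rate $\lambda$
can be attained by node-symmetric networks for every $s$.

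\end{document}
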